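\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\Push}{\operatorname{Push}}
\newcommand{\Ax}{\operatorname{Ax}}
\newcommand\defin[1]{{\it{#1}}}

\begin{document}

\title[Rigid extensions of line arrangements]
{$\pi_1$-rigid extensions of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental group of a line arrangement is not determined by the
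incidence lattice, and in general it does not determine the topology of
the arrangement. We show that the second defect disappears when lines are
added: every arrangement is contained in one which is determined, up to a
homeomorphism of the plane, by its abstract fundamental group. The lattice
of this extension depends only on the original lattice. Two extensions
have isomorphic, or merely commensurable, groups if and only if the
original arrangements have the same braid monodromy up to complex
conjugation. In particular, every Zariski pair, real or complex, extends
to a pair with the same lattice and non-commensurable fundamental groups.
\end{abstract}

\maketitle

\section{Introduction}

By a \defin{line arrangement} we mean a finite set $\cL$ of lines in
$\CP^2$. Its \defin{group} $G(\cL)$ is the fundamental group of the
complement of the lines. Two arrangements have the same
\defin{topological type} if a homeomorphism of $\CP^2$ carries one onto
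the other. They form a \defin{Zariski pair} if they have isomorphic
incidence lattices but different topological types.

For few lines the lattice determines the group. Fan \cite{Fa} proved this
for $6$ lines, and Garber, Teicher and Vishne \cite{GTV} for real
arrangements of at most $8$ lines. In general it fails. The first example
is due to Rybnikov \cite{Ry}, a Galois conjugate example is given in
\cite{ACGM}, and a real one in \cite{AGV}. In these works each pair of
groups is separated by a computation of its own, carried out in a
nilpotent quotient.

Topological types are easier to separate, because a homeomorphism
respects the meridians of the lines; see \cite{ACCM} and \cite{GV}. An
isomorphism of groups need not respect them, and the group does lose
information. Falk \cite{Fk} found arrangements with different lattices and
homotopy equivalent complements, Cohen and Suciu \cite{CS} showed that the
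group does not determine the braid monodromy, and Guerville-Ball\'e
\cite{Gu} found Zariski pairs with homotopy equivalent complements.

\medskip

We prove that all the lost information can be restored by adding lines.
Let $\cL$ be an arrangement with $n$ lines and $p$ intersection points. We
exclude the two trivial cases, in which all the lines are concurrent or no
three are. We construct an arrangement $\cL^\#\supset\cL$ of
$(n+2)(p+2)-2$ lines with an aspherical complement. Its lattice depends
only on the lattice of $\cL$, and it can be chosen real if $\cL$ is real.
There are two main results.

First, {\it any line arrangement whose group is isomorphic to
$G(\cL^\#)$ has the topological type of $\cL^\#$} (Theorem \ref{rigid}).
Nothing is assumed about its lattice or about the isomorphism.

Second, {\it $G(\cL^\#)$ and $G(\cL'^\#)$ are isomorphic if and only if
they are commensurable, and this happens exactly when $\cL$ and $\cL'$
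have the same braid monodromy type up to complex conjugation}
(Theorem \ref{main}). Here two groups are \defin{commensurable} if they
have isomorphic subgroups of finite index. So every Zariski pair yields,
with no computation, two arrangements with the same lattice whose groups
remain different in all finite covers. For isomorphisms, the same
criterion holds for plane curves (Theorem \ref{curves}).

These results concern the full groups. They do not decide whether the
characteristic varieties, or the first Betti number of the Milnor fiber,
depend only on the lattice; see \cite{Su} for recent work on the first of
these questions.

The closest earlier result is that of Artal, Carmona and Cogolludo
\cite{ACC}. They add to a curve the vertical lines which are not
transversal to it, and recover the braid monodromy from a homeomorphism.
We use their vertical lines too, but an abstract isomorphism need not
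respect the meridians of these lines. The new ingredient is a second
family of lines, which places a copy of the base of the fibration inside
each fiber. In the fiber the meridians can be recognized by group theory
alone.

\medskip

Section \ref{defs} recalls braid monodromy and some facts on surfaces. In
Section \ref{fibered} we explain what the group of a fibered arrangement
says about its fibration and its lattice. The extension $\cL^\#$ is
constructed in Section \ref{construction}. Sections \ref{iso} and
\ref{comm} treat isomorphic and commensurable groups, and Section
\ref{plane} treats plane curves.

\section{Braid monodromy of line arrangements}\label{defs}

For the background of this section see \cite{MoTe}, \cite{CS} and
\cite{FM}.

\subsection{Vertices and fibers}

Fix affine coordinates $(x,y)$, and let $O$ be the point at infinity of
the vertical lines. The lines through $O$, including the line at infinity,
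are called \defin{fibers}. Let $\cM$ be an arrangement of $N\ge3$ lines,
none of which is a fiber. A \defin{vertex} of $\cM$ is a point of $\CP^2$
on at least two of its lines. It is \defin{multiple} if it is on at least
three. We call $\cM$ a \defin{pencil} if it has only one vertex.

Let $S\subset\C$ be the set of $x$-coordinates of the finite vertices, and
let $x_0\in\C-S$. Removing $O$ and the points of $\cM$ from the fiber
$x=x_0$, we get a sphere $\Si$ with $N+1$ punctures. We label the puncture
$O$ by $0$, and the others by the lines of $\cM$. The \defin{braid
monodromy} is the homomorphism $\rho$ from $\pi_1(\C-S,x_0)$ to the pure
braid group $P_N$. The quotient of $P_N$ by its center
$\langle\Delta^2\rangle$ is the pure mapping class group $\PMod(\Si)$. We
write $\mu$ for the composition of $\rho$ with the quotient map, and call
the image $\Ga$ of $\mu$ the \defin{monodromy group}. It does not depend
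on which fiber is put at infinity.

A \defin{geometric basis} $\ga_1,\ga_2,\dots$ of $\pi_1(\C-S,x_0)$ is given
by simple paths from $x_0$ to the points of $S$, which meet only at $x_0$
and are numbered counterclockwise. The loop $\ga_j$ follows the $j$th
path, its \defin{tail}, and goes once around the endpoint. The list
$(\rho(\ga_j))_j$ is a \defin{factorization} of $\cM$.

The braid $\rho(\ga_j)$ is a product of positive Dehn twists about disjoint
\defin{vanishing curves}. There is one curve for each vertex on the $j$th
fiber, and it encloses the punctures of the lines through that vertex. In
the coordinates $(1/x,y/x)$ one sees that the value of $\mu$ on a loop
around $x=\infty$ has the same description.

\begin{defn}
Two arrangements $\cM,\cM'$ as above have the {\rm same monodromy} if some
orientation-preserving homeomorphism of $\C$, taking punctures to
punctures, conjugates a factorization of $\cM$ term by term to a
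factorization of $\cM'$.
\end{defn}

This is the usual equivalence by Hurwitz moves and simultaneous
conjugation. Coordinates are \defin{generic} for an arrangement $\cL$ if no
line is a fiber, all the vertices are finite, and distinct vertices lie on
distinct fibers. Generic coordinates form a connected set, so they all
give the same monodromy. It is called the \defin{braid monodromy type} of
$\cL$.

\subsection{Monodromy determines topology}

The next lemma is a case of known results (see \cite{KT} and \cite{Ca}). We
include a proof, since we allow vertices at infinity.

\begin{lem}\label{homeo}
Suppose that $\cM$ and $\cM'$ are not pencils and have the same monodromy.
Then there is a homeomorphism of $\CP^2$ which takes $\cM$ to $\cM'$,
fibers to fibers, and the line at infinity to itself.
\end{lem}

\begin{proof}
Blow up $O$. We get a sphere bundle over $\CP^1$ with $N+1$ sections, one
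of which is the exceptional curve. Identify the two bases by a
homeomorphism which matches the geometric bases, is a translation near
each point of $S$, and is the identity near $\infty$. Outside small discs
around the points of $S\cup\{\infty\}$, the two bundles of marked spheres
have the same monodromy, so they are isomorphic. We extend the isomorphism
over each disc.

Let $|t|\le1$ be a coordinate on the disc. Over it the lines of $\cM$ have
the form $y=z_k+tw_{ki}$, where $|w_{ki}|<r$ and the discs $|y-z_k|\le r$
are disjoint. The same holds for $\cM'$, with centers $z_k'$. Over $t=1$
the given isomorphism conjugates the two local monodromies, and hence
matches the vanishing curves. So it is isotopic to a map $h$ which takes
the disc around $z_k$ to the disc around $z'_k$ and is a translation on its
boundary. Put $h_t=h$ outside these discs, and
$$
h_t(z_k+w)=\begin{cases}
z_k'+t\bigl(h(z_k+w/t)-z_k'\bigr)&\text{if }|w|<|t|r,\\
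z_k'+w&\text{if }|t|r\le|w|\le r.
\end{cases}
$$
This is a homeomorphism over $|t|\le1$ which matches the sections. Over
$|t|=1$ it differs from the given isomorphism by a loop in the identity
component of the homeomorphism group of the marked sphere. That component
is contractible \cite[Theorem 1.14]{FM}, so the two maps can be joined over
a collar. Finally, blow down the exceptional curve.
\end{proof}

\subsection{Punctured surfaces}\label{facts}

We give punctured surfaces complete hyperbolic metrics of finite area. An
element of the fundamental group is \defin{peripheral} if it is conjugate
to a power of a loop around a puncture. A simple closed curve $c$ on a
punctured sphere is \defin{essential} if it has at least two punctures on
each side, and $T_c$ denotes its Dehn twist. We use the following standard
facts.

\begin{enumerate}
\item[(F1)] (Dehn--Nielsen--Baer) An isomorphism between the groups of two
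punctured surfaces which matches their peripheral elements is induced by a
homeomorphism. It also induces an equivariant homeomorphism of the circles
at infinity.
\item[(F2)] The conjugacy class of a non-peripheral element has a finite
orbit under $T_c$ if and only if its closed geodesic does not cross the
geodesic $c$.
\item[(F3)] If $c,d$ are essential and $T_c^k=T_d^k$ with $k\ne0$, then $c$
and $d$ are isotopic.
\item[(F4)] (Birman) If $|S|\ge2$, then moving $x_0$ along loops defines an
injection $\Push$ of $\pi_1(\C-S,x_0)$ into $\PMod(\C-S-\{x_0\})$. For a
homeomorphism $f$ we have $f\Push(b)f^{-1}=\Push(f_*b)$.
\end{enumerate}

We also use three properties of a free group of finite rank. It is
Hopfian. Its non-trivial finitely generated normal subgroups have finite
index. Roots in it are unique, so an automorphism is determined by its
restriction to a subgroup of finite index.

\section{The fundamental group of a fibered arrangement}\label{fibered}

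An arrangement $\cA$ is \defin{fibered} if, in suitable coordinates, it
consists of an arrangement $\cM$ as in Section \ref{defs}, the line at
infinity and $q$ vertical lines, and these $q+1$ fibers cover all the
vertices of $\cM$. Such arrangements are of fiber type \cite{FR}. The
complement is a bundle with fiber $\Si$ over $\C$ minus $q$ points. So it
is aspherical, and there is a split exact sequence
$$1\longrightarrow F\longrightarrow G(\cA)\longrightarrow B
\longrightarrow1,$$
where $F=\pi_1(\Si)$ and $B$ are free of ranks $N$ and $q$. The outer action
of $B$ on $F$ is the monodromy. We denote it, and its composition with
$G(\cA)\to B$, again by $\mu$.

\subsection{Recognizing the fibration}

Projection from a point which lies on $q+1$ lines of an arrangement maps
its group onto a free group of rank $q$. The known description of resonance
varieties shows that these maps can be seen in cohomology.

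\begin{thm}[\cite{LY}, \cite{FY}, \cite{PY}]\label{resonance}
Let $X$ be the complement of a line arrangement, and let
$W\subset H^1(X,\C)$ be a subspace of dimension at least $5$ on which the
cup product vanishes. Then there is a multiple point such that $W$ is
pulled back under the projection from that point.
\end{thm}

Indeed, by \cite{LY} and \cite{FY} the space $W$ is pulled back from a
pencil of curves with irreducible general member, at least $6$ of whose
members are unions of lines. By \cite{PY} such curves have degree $1$.

\begin{prop}\label{fibration}
Let $\cA$ be fibered with $q\ge5$, let $\cA'$ be any line arrangement, and
let $\theta:G(\cA)\to G(\cA')$ be an isomorphism. Then $\cA'$ is fibered in
suitable coordinates, with the same $N$ and $q$, and $\theta(F)=F'$.
\end{prop}

\begin{proof}
The classes in $H^1(G(\cA'),\C)$ which vanish on $\theta(F)$ come from the
free group $B$. They form a space of dimension $q$ with trivial cup
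product. By Theorem \ref{resonance} they are pulled back under the map
$\pi:G(\cA')\to B'$ defined by a point $O$, where $B'$ is free of rank
$q'\ge q$.

The subgroup $\pi\theta(F)$ is finitely generated and normal in $B'$. It has
infinite index, because non-zero homomorphisms $B'\to\C$ vanish on it. So it
is trivial, and $B$ maps onto $B'$. It follows that $q'=q$, that this map
is an isomorphism, and that $\ker\pi=\theta(F)$. Comparing first Betti
numbers, we find that exactly $N$ lines of $\cA'$ avoid $O$.

Put one of the lines of $\cA'$ through $O$ at infinity. By the van Kampen
theorem the group $F'$ of a general fiber, which is free of rank $N$, maps
onto $\ker\pi$. Since $\ker\pi$ is also free of rank $N$, this map is
injective. Suppose that some vertex of $\cA'$ is on no line of $\cA'$
through $O$. The meridians of the lines through it, taken in a nearby
fiber, are part of a free basis of $F'$. But in $G(\cA')$ their product
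commutes with each of them. This contradiction shows that $\cA'$ is
fibered.
\end{proof}

\subsection{Recognizing the lattice}

Let $\cM,\cM'$ be as in Section \ref{defs}. We call a homeomorphism
$g:\Si\to\Si'$ a \defin{virtual conjugacy} if it conjugates a subgroup of
finite index in $\Ga$ onto a subgroup of finite index in $\Ga'$.

\begin{prop}\label{lattice}
Assume that $\cM$ has two multiple points which lie on no common line of
$\cM$, and let $g$ be a virtual conjugacy. Then $g$ takes the puncture $0$
to the puncture $0$. The resulting bijection $\cM\to\cM'$ is an isomorphism
of lattices, and two vertices lie on the same fiber if and only if their
images do.
\end{prop}

\begin{proof}
Let $Q$ be a set of four punctures. Filling in the other punctures maps
$\Ga$ to the pure mapping class group of a sphere with four punctures,
which is torsion free. Call $Q$ \defin{flat} if the image is trivial. This
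is unchanged if $\Ga$ is replaced by a subgroup of finite index, so $g$
matches the flat sets.

The group $\Ga$ is generated by the monodromies around the fibers. Each of
them is a product of positive twists about disjoint curves, so its image is
non-trivial exactly when one of the curves has two points of $Q$ on each
side. Thus $Q$ is flat if and only if no vertex lies on exactly two of the
three or four lines in $Q$. This means that these lines are concurrent.

Consider the maximal sets of at least four punctures all of whose
four-element subsets are flat. They are the sets $X\cup\{0\}$, where $X$ is
the set of lines through a multiple point. Their intersection is $\{0\}$
for $\cM$, and it contains $0$ for $\cM'$. So $g(0)=0$, and $g$ matches the
multiple points. It therefore matches all the vertices.

Linking numbers identify $H_1(\PMod(\Si),\Q)$ with the space of functions
on pairs of lines, modulo the constants. The monodromy around a fiber is
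represented by the characteristic function of the set of pairs which meet
on that fiber. These sets partition the pairs. So the span of the image of
$\Ga$ consists of the functions which are constant on each part, and it
determines the partition. A subgroup of finite index has the same span,
and $g$ preserves linking numbers up to a common sign. Hence $g$ matches
the two partitions.
\end{proof}

\section{Adding lines to an arrangement}\label{construction}

\subsection{The construction}

Let $\cL$ be an arrangement of $n\ge3$ lines which is not a pencil. Take
generic coordinates, in which the lines are $y=l_i(x)$. Let
$S=\{s_1,\dots,s_p\}$ be the set of $x$-coordinates of the vertices of
$\cL$; note that $p\ge3$. Given a function $u=(y-\alpha x-\beta)/\lambda$
with $\lambda\ne0$, let $\cR$ consist of the $p+1$ lines
$$H_j:\ u=s_j\quad(1\le j\le p),\qquad\qquad D:\ u=x.$$
We call $u$ \defin{admissible} if the lines of $\cL$ meet the lines of $\cR$
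in $n(p+1)$ finite points, whose $x$-coordinates are distinct and are not
in $S$. This is a Zariski open condition on $(\alpha,\beta,\lambda)$. We
shall see in the next subsection that it can be satisfied.

\begin{defn}
Let $u$ be admissible, and put $\cM=\cL\cup\cR$. The arrangement $\cL^\#$
consists of $\cM$ and all the fibers which contain a vertex of $\cM$.
\end{defn}

These fibers are of three kinds.
\begin{enumerate}
\item The fiber $x=s_j$ contains two vertices of $\cM$, namely a vertex of
$\cL$ and the point $D\cap H_j$.
\item The line at infinity contains one vertex, the common point of
$H_1,\dots,H_p$.
\item Each of the other $n(p+1)$ fibers contains one vertex, where one line
of $\cL$ meets one line of $\cR$.
\end{enumerate}
So $\cL^\#$ is fibered, with $N=n+p+1$ and $q=p+n(p+1)$, and its lattice
depends only on the lattice of $\cL$. The coordinates and $u$ can be chosen
over $\Q$, and then $\cL^\#$ is defined over the same field as $\cL$.

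The list also shows how to find $\cL$ inside $\cM$. The lines $H_j$ are
those through the only multiple point which is alone on its fiber. The line
$D$ is the only one whose intersections with them are not alone on their
fibers.

In the coordinate $u$, the lines of $\cR$ meet the fiber over $x$ in the set
$S\cup\{x\}$. Hence the monodromy of $\cR$ is the injection $\Push$ of (F4).
This is the reason for adding them.

\subsection{The monodromy of the extension}

We begin with a model. Fix $r>0$ and put $m=p+1$. Let $a_1,\dots,a_n$ and
$b_1,\dots,b_m$ be numbers of modulus less than $r$, such that the $nm$
differences $a_i-b_k$ are distinct. In coordinates $(\xi,y)$, consider the
lines $y=a_i$ and $y=\xi+b_k$, with base point $\xi=10r$. The punctures lie
in the two discs
$$U=\{|y|\le2r\},\qquad V=\{|y-10r|\le2r\}.$$
A factorization of such a model, with tails in the disc $|\xi|\le10r$, is
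called \defin{standard}. The following is a version of the invariance of
generic factorizations used by Moishezon and Teicher.

\begin{lem}\label{standard}
Let $g$ be a homeomorphism of $\C$, supported in $U\cup V$, which takes the
punctures of one model to those of another. Then $g$ conjugates every
standard factorization of the first to a standard factorization of the
second.
\end{lem}

\begin{proof}
Join the identity to $g$ by an isotopy supported in $U\cup V$. It moves the
punctures along paths $a_i(t)$ and $10r+b_k(t)$. Equality of two of the
differences $a_i-b_k$ is a condition of real codimension two. So, after a
small perturbation, the numbers $a_i(t)-b_k(t)$ are distinct for every $t$.
They are the $\xi$-coordinates of the finite vertices, and they have modulus
less than $4r$. Drag the tails along with them. The resulting factorization
is the conjugate of the original one by $g$.
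\end{proof}

Now choose $x_1\notin S$. Put $a_i=l_i(x_1)$, $b_j=\lambda s_j$ for $j\le p$,
and $b_m=\lambda x_1$, where $\lambda$ is chosen so that the differences
$a_i-b_k$ are distinct. Choose $r$ so that, for all $x$,
\begin{equation}\label{bound}
|l_i(x)|,\ |\lambda s_j|,\ |\lambda x|\ <\ r(1+|x-x_1|).
\end{equation}
For a large number $T>10r$, put
$$\xi=T(x-x_1),\qquad u=(y-\xi)/\lambda.$$
Let $\Omega$ be the disc $|\xi|\le10r$, and let the base point $x_0$ be the
point $\xi=10r$ on its boundary. For large $T$ this disc avoids $S$.

As $T\to\infty$, the lines of $\cM$ converge in the coordinates $(\xi,y)$ to
the lines of the model. So for large $T$ all the vertices of the third kind
lie over distinct points of $\Omega$, and $u$ is admissible. After a small
adjustment of the punctures, tails inside $\Omega$ give the standard
factorizations.

Outside $\Omega$ we have $|\xi|>2r(1+|x-x_1|)$. By (\ref{bound}), the
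punctures of $\cL$ and those of $\cR$ then lie in two disjoint discs, with
centers $0$ and $\xi$. Take any geometric basis $\ga_1,\dots,\ga_p$ for
$\cL$. We may assume that its tails start at $x_0$ and do not meet $\Omega$
again. The loops $\ga_j$ do not wind around $\xi=0$, so the two discs do not
wind around each other. Hence $\cM$ has the factorization
\begin{equation}\label{fact}
\bigl(\rho_\cL(\ga_1)\rho_\cR(\ga_1),\ \dots,\
\rho_\cL(\ga_p)\rho_\cR(\ga_p),\ \tau_1,\dots,\tau_{nm}\bigr).
\end{equation}
Here the braids $\rho_\cL(\ga_j)$ are placed in $U$, the braids
$\rho_\cR(\ga_j)$ are placed in $V$, and $(\tau_1,\dots,\tau_{nm})$ is any
standard factorization.

The admissible functions form a connected set. So every admissible $u$
gives the same monodromy as the one just described.

\begin{prop}\label{forward}
If $\cL$ and $\cL'$ have the same braid monodromy type, then $\cM$ and $\cM'$
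have the same monodromy. Consequently $\cL^\#$ and $\cL'^\#$ have the same
topological type.
\end{prop}

\begin{proof}
Use the same $r$ for both arrangements. Choose geometric bases
$(\ga_j)$, $(\ga_j')$ and a homeomorphism $g_1$, supported in $U$, which
conjugates $\rho_\cL(\ga_j)$ to $\rho_{\cL'}(\ga_j')$ for all $j$.

In the coordinate $u$, the braid $\rho_\cR(\ga_j)$ is the twist about the
boundary of a thin neighborhood of the tail of $\ga_j$. Any two systems of
$p$ tails are related by an orientation-preserving homeomorphism of $\C$.
So there is also a homeomorphism $g_2$, supported in $V$, which conjugates
$\rho_\cR(\ga_j)$ to $\rho_{\cR'}(\ga_j')$ for all $j$.

By Lemma \ref{standard}, $g_1g_2$ conjugates the factorization (\ref{fact})
of $\cM$ to a factorization of $\cM'$ of the same form. The last assertion
follows from Lemma \ref{homeo}.
\end{proof}

\subsection{Twists in the monodromy group}

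Simple closed curves \defin{fill} $\Si$ if their geodesics cut it into discs
and once-punctured discs.

\begin{lem}\label{twists}
The monodromy group $\Ga$ of $\cM$ contains the twists about essential
curves $c_{ik}$ $(1\le i\le n,\ 1\le k\le m)$ with the following properties.
\begin{enumerate}
\item The curves $c_{ik}$ fill $\Si$. The curve $c_{ik}$ encloses exactly
two punctures, the $i$th one of $\cL$ and the $k$th one of $\cR$.
\item The geodesics $c_{11}$ and $c_{12}$ cross in exactly two points, and
$c_{23}$ lies outside both.
\end{enumerate}
Moreover, $\mu:B\to\Ga$ has infinite image and non-trivial kernel.
\end{lem}

\begin{proof}
By Lemma \ref{standard} we may work in a model where the $a_i$ and the $b_k$
are purely imaginary and numbered from bottom to top. The punctures form two
parallel columns. Take the straight tails from $\xi=10r$ to the imaginary
points $a_i-b_k$. Along a tail the columns stay apart until its end. So the
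vanishing curve $c_{ik}$ is the boundary of a thin neighborhood of the
segment $e_{ik}$ from $a_i$ to $10r+b_k$. This gives (2).

Suppose that an essential simple closed curve crosses none of the $c_{ik}$.
It is not one of them, since each of them crosses another. So it can be
made disjoint from all the segments. The segments $e_{1k}$ and $e_{im}$
form an embedded tree containing all the punctures except $0$. Its
complement is a once-punctured disc, which has no essential curves. This
proves (1).

A twist about an essential curve has infinite order. The twists about
$c_{11}$ and $c_{23}$ commute, although they are the images of two members
of a free basis of $B$.
\end{proof}

By (F2), part (1) has the following consequence.

\begin{cor}\label{peripheral}
An element of $F$ is peripheral if and only if its conjugacy class has a
finite orbit under $\Ga$.
\end{cor}

\section{Arrangements with isomorphic groups}\label{iso}

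In this section and the next one, $\cL$ has a multiple point and is not a
pencil. Every arrangement is contained in such an $\cL$. We keep the
notation $\cM=\cL\cup\cR$, and write $\overline\cL$ for the complex
conjugate of $\cL$.

\begin{prop}\label{recover}
Let $\cM'$ be any arrangement as in Section \ref{defs}, and let
$g:\Si\to\Si'$ be a virtual conjugacy. Then $\cM'$, together with the fibers
through its vertices, is an arrangement of the form $\cL'^\#$, and $\cL'$ has
the braid monodromy type of $\cL$ or of $\overline\cL$.
\end{prop}

\begin{proof}
Replacing $\cM'$ by its complex conjugate if necessary, we may assume that
$g$ preserves orientation. A multiple point of $\cL$ and the common point of
the $H_j$ lie on no common line, so Proposition \ref{lattice} applies. Let
$\cL'$, $H_j'$ and $D'$ be the images of $\cL$, $H_j$ and $D$. The vertices
of $\cM'$ are distributed among the fibers exactly as in the list of
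Section \ref{construction}.

Put the fiber through the common point of the $H_j'$ at infinity. The
coordinates are then generic for $\cL'$. Let $S'=\{s_j'\}$ be the set of
$x$-coordinates of its vertices. There is a unique affine function $u'$
which is constant on each $H_j'$ and equals $x$ on $D'$. Since $D'\cap H_j'$
lies over $s_j'$, the equation of $H_j'$ is $u'=s_j'$. By the list, $u'$ is
admissible. This proves the first assertion.

Let $\Si_\cL$ be the surface obtained from $\Si$ by filling in the punctures
of $\cR$, and define $\Si_\cR$ by filling in those of $\cL$. The image of
$\Ga$ in $\PMod(\Si_\cL)\times\PMod(\Si_\cR)$ is
\begin{equation}\label{graph}
\bigl\{(\mu_\cL(b),\Push(b))\ :\ b\in\pi_1(\C-S,x_0)\bigr\},
\end{equation}
and the same holds for $\Ga'$. The map $g$ induces a homeomorphism
$g_\cL:\Si_\cL\to\Si_{\cL'}$ and a homeomorphism $\Si_\cR\to\Si_{\cR'}$. In
the coordinates $u$ and $u'$, the latter is an orientation-preserving
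homeomorphism $f$ of $\C$ with $f(S)=S'$ and $f(x_0)=x_0'$. We now regard
$f$ as a map between the bases.

For every $b$ in some subgroup of finite index there is $b'$ such that
$$g_\cL\,\mu_\cL(b)\,g_\cL^{-1}=\mu_{\cL'}(b'),\qquad
f\Push(b)f^{-1}=\Push(b').$$
By (F4), the second equation gives $b'=f_*b$. Let $(\ga_j)$ be a geometric
basis for $\cL$, with vanishing curves $c_j$. Then $(f_*\ga_j)$ is a
geometric basis for $\cL'$; let $c_j'$ be its vanishing curves. All these
curves are essential, because $\cL$ and $\cL'$ are not pencils. Taking
$b=\ga_j^k$ for a suitable $k>0$, we obtain
$T_{g_\cL(c_j)}^k=T_{c_j'}^k$. By (F3), $g_\cL(c_j)$ is isotopic to $c_j'$.
So $g_\cL$ conjugates $\rho_\cL(\ga_j)$ to $\rho_{\cL'}(f_*\ga_j)$ for every
$j$.
\end{proof}

\begin{thm}\label{rigid}
Let $\cA'$ be any line arrangement such that $G(\cA')\cong G(\cL^\#)$. Then
$\cA'$ has the topological type of $\cL^\#$. In particular, every line
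arrangement is contained in one whose topological type is determined by its
fundamental group.
\end{thm}

\begin{proof}
Let $\theta:G(\cL^\#)\to G(\cA')$ be an isomorphism. By Proposition
\ref{fibration}, $\cA'$ consists of $q+1$ fibers and an arrangement $\cM'$ of
$N$ lines, and $\theta(F)=F'$. So $\theta|_F$ conjugates $\Ga$ onto $\Ga'$,
as groups of outer automorphisms.

The group $\Ga'$ fixes the conjugacy class of a loop around any puncture of
$\Si'$. By Corollary \ref{peripheral}, $\theta^{-1}$ takes such a loop to a
peripheral element. The punctures correspond to the conjugacy classes of
maximal cyclic peripheral subgroups, and there are $N+1$ of them on each
side. Hence $\theta$ matches the peripheral elements of $F$ and $F'$. By
(F1), $\theta|_F$ is induced by a homeomorphism, which conjugates $\Ga$ onto
$\Ga'$.

Now apply Proposition \ref{recover}. The vertices of $\cM'$ occupy $q+1$
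fibers, so $\cA'=\cL'^\#$. By Proposition \ref{forward}, $\cA'$ has the
topological type of $\cL^\#$ or of its complex conjugate. These two types
coincide, since complex conjugation is a homeomorphism.
\end{proof}

\section{Arrangements with commensurable groups}\label{comm}

We now replace the group $G=G(\cL^\#)$ by a subgroup $G_1$ of finite index,
and put $F_1=F\cap G_1$. The two lemmas below use nothing about the
monodromy except Lemma \ref{twists} and Corollary \ref{peripheral}.

\subsection{The fiber subgroup}

\begin{lem}\label{normal}
Every finitely generated free normal subgroup $K$ of $G_1$ is contained in
$F_1$.
\end{lem}

\begin{proof}
Suppose not. The image of $K$ in $B$ is then non-trivial, finitely generated
and normal in a subgroup of finite index. So it has finite index in $B$.

Since $\Ga$ is infinite, some element of $K$ acts non-trivially on $F$, and
hence on $F_1$. Therefore $K\cap F\supset[K,F_1]\ne1$.

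Let $Z$ be the centralizer of $F$ in $G$. It meets $F$ trivially and maps
isomorphically onto the kernel of $\mu:B\to\Ga$. So $Z_1=Z\cap G_1$ is
non-trivial. No non-trivial element of $B$ commutes with a subgroup of finite
index, and therefore $K\cap Z\supset[K,Z_1]\ne1$.

The subgroups $K\cap F$ and $K\cap Z$ commute and meet trivially. This is
impossible in a free group.
\end{proof}

\subsection{Descending from a finite cover}

The next proof uses the pattern formed by the lifts of a family of
geodesics. Patterns of this kind were used in a similar way by Farb and
Mosher \cite{FMo}, for extensions of closed surface groups.

\begin{lem}\label{descend}
Let $\cL'$ be an arrangement which is not a pencil, and let $\theta$ be an
isomorphism of $G_1$ onto a subgroup $G_1'$ of finite index in $G(\cL'^\#)$.
Then there is a homeomorphism $g:\Si\to\Si'$ such that
$g\,\mu(t)\,g^{-1}=\mu'(\theta t)$ for all $t\in G_1$.
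\end{lem}

\begin{proof}
By Lemma \ref{normal}, $\theta(F_1)=F_1'$. By Corollary \ref{peripheral}, an
element of $F_1$ is peripheral if and only if its conjugacy class in $G_1$ is
a finite union of conjugacy classes of $F_1$. So $\theta$ matches the
peripheral elements of $F_1$ and $F_1'$. By (F1) it induces a homeomorphism
$\partial$ between the circles at infinity of the universal covers of $\Si$
and $\Si'$. We view $F$ and $F'$ as groups of homeomorphisms of these
circles, and a geodesic as a pair of points on a circle. Put
$\Lambda=\partial^{-1}F'\partial$. Its elements preserve orientation. We
show in three steps that $\Lambda\subset F$.

\smallskip
{\it Step 1: $\Lambda$ preserves the set of lifts of each $c_{ik}$.}
For a mapping class $\varphi$, let $\Ax(\varphi)$ be the set of axes of those
non-peripheral elements whose conjugacy class has a finite orbit under
$\varphi$. This set is invariant under the group of the surface. It does not
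change if we use only the elements and the conjugacy classes of a subgroup
of finite index. Hence
$$\partial\bigl(\Ax(\mu(t))\bigr)=\Ax(\mu'(\theta t))\qquad(t\in G_1),$$
and so $\Ax(\mu(t))$ is invariant under $\Lambda$.

Let $c=c_{ik}$, and choose $t\in G_1$ such that $\mu(t)$ is a non-trivial
power of $T_c$. By (F2), $\Ax(\mu(t))$ consists of the lifts of the closed
geodesics which do not cross $c$. Such a geodesic, if it is not $c$, crosses
itself or another closed geodesic in $\Si-c$. So the lifts of $c$ are exactly
those members of $\Ax(\mu(t))$ which cross no other member. This condition
is preserved by $\Lambda$.

\smallskip
{\it Step 2: let $\phi$ be an orientation-preserving homeomorphism of the
circle which preserves the set of lifts of each $c_{ik}$. If $\phi$ fixes the
four endpoints of two crossing lifts, then $\phi$ is the identity.}
Let $\tilde c$ be one of the two lifts, and let $I$ be one of the two open
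arcs between its endpoints. Then $\phi$ is an increasing homeomorphism of
$I$ with a fixed point. For given $i,k$, consider the endpoints in $I$ of
the lifts of $c_{ik}$ which cross $\tilde c$. They form an invariant set
with no accumulation point in $I$, so $\phi$ fixes each of them. Thus $\phi$
fixes the endpoints of every lift which crosses $\tilde c$, and the argument
can be repeated for those lifts. Since the curves fill, the union of all the
lifts is connected. So $\phi$ fixes all their endpoints, and these are dense
in the circle.

\smallskip
{\it Step 3.} The lifts of $c_{11}$ cut the hyperbolic plane into regions. A
region lies over the outside of $c_{11}$ if and only if it contains a lift of
$c_{23}$. So, by Step 1, $\Lambda$ preserves the orientation which the lifts
of $c_{11}$ inherit from the boundary of the inside. The same holds for
$c_{12}$. The two crossings of $c_{11}$ and $c_{12}$ have opposite signs,
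because they lie on a sphere. Hence the positively crossing pairs
$(\tilde c_{11},\tilde c_{12})$ form a single orbit of $F$, and this orbit
is invariant under $\Lambda$. Any element of $\Lambda$ can therefore be
multiplied by an element of $F$ so as to fix one such oriented pair. By
Step 2 the product is the identity, so $\Lambda\subset F$.

\smallskip
By symmetry, $\Lambda=F$. Conjugation by $\partial$ is thus an isomorphism
$\psi:F\to F'$ which extends $\theta|_{F_1}$ and matches the peripheral
elements. By (F1) it is induced by a homeomorphism $g$. For $t\in G_1$, the
equality $\psi(twt^{-1})=\theta(t)\psi(w)\theta(t)^{-1}$ holds for all
$w\in F_1$. By uniqueness of roots it holds for all $w\in F$, and the lemma
follows.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
Let $\cL$ and $\cL'$ be line arrangements which have a multiple point and are
not pencils. The following are equivalent.
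\begin{enumerate}
\item $\cL'$ has the braid monodromy type of $\cL$ or of $\overline\cL$.
\item $\cL^\#$ and $\cL'^\#$ have the same topological type.
\item $G(\cL^\#)$ and $G(\cL'^\#)$ are isomorphic.
\item $G(\cL^\#)$ and $G(\cL'^\#)$ are commensurable.
\end{enumerate}
If these conditions hold, then $\cL$ and $\cL'$ have the same topological
type.
\end{thm}

\begin{proof}
Proposition \ref{forward} shows that (1) implies (2). Clearly (2) implies
(3), and (3) implies (4). If (4) holds, Lemma \ref{descend} provides a virtual
conjugacy. As noted in Section \ref{construction}, the subarrangement $\cL'$
of $\cM'$ is determined by the vertices of $\cM'$ and their fibers. So it is
the arrangement produced by Proposition \ref{recover}, and (1) follows. The
last assertion follows from (1) and Lemma \ref{homeo}.
\end{proof}

Pencils with a given number of lines form a connected family, and so do
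arrangements without multiple points. By \cite{Ra} they do not occur in
Zariski pairs. Hence:

\begin{cor}
For every Zariski pair $\cL,\cL'$, the arrangements $\cL^\#$ and $\cL'^\#$
have isomorphic lattices, aspherical complements, and non-commensurable
fundamental groups.
\end{cor}

For example, the real pair of \cite{ACCM} is conjugate over $\Q(\sqrt5)$. If
we make the same rational choices for both members, the extensions are again
real and conjugate. Their groups then have isomorphic profinite completions,
but they are not commensurable.

\section{Plane curves}\label{plane}

Let $C\subset\CP^2$ be a reduced curve of degree $n\ge3$ which contains no
line. Take generic coordinates. Then $O\notin C$ and the line at infinity is
transversal to $C$. Each vertical line fails to be transversal in at most one
point, where it is a simple tangent or a general line through a singular
point. Let $S=\{s_1,\dots,s_p\}$ be the set of $x$-coordinates of these
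points. We have $p\ge3$, since the class of $C$ is at least $3$. The braid
monodromy $\rho_C$ now takes values in the full braid group, and its type is
defined as before.

Define $\cR$ as in Section \ref{construction}, with $u$ general, so that
$\cR$ meets $C$ in $n(p+1)$ points with distinct $x$-coordinates outside $S$.
Let $C^\#$ be the union of $C$, $\cR$, the line at infinity, the lines
$x=s_j$, and the vertical lines through the points of $C\cap\cR$.

\begin{thm}\label{curves}
Let $C,C'$ be two such curves. The groups $\pi_1(\CP^2-C^\#)$ and
$\pi_1(\CP^2-C'^\#)$ are isomorphic if and only if $C'$ has the braid
monodromy type of $C$ or of $\overline C$.
\end{thm}

\begin{proof}
The $n$ values of $y$ on $C$ satisfy a bound of the form (\ref{bound}), and
they are holomorphic near $x_1$. So the derivation of (\ref{fact}) is
unchanged, and so are Lemma \ref{twists} and Corollary \ref{peripheral}. If
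$C$ and $C'$ have the same braid monodromy type, the proof of Proposition
\ref{forward} shows that $C\cup\cR$ and $C'\cup\cR'$ have the same monodromy.
The two groups are the semidirect products defined by these monodromies, so
they are isomorphic.

Conversely, suppose that the groups are isomorphic. By Lemma \ref{normal}
the isomorphism takes $F$ to $F'$. By Corollary \ref{peripheral} and (F1),
there is a homeomorphism $g:\Si\to\Si'$ which conjugates $\Ga$ onto $\Ga'$.
Conjugating $C'$ if necessary, we assume that $g$ preserves orientation.
Formula (\ref{graph}) still describes the image of $\Ga$, with $\mu_C$ in
place of $\mu_\cL$. We check that $g$ respects the roles of the punctures.

The punctures of $C$ are those which are moved by $\Ga$, since $C$ contains
no line. Each puncture of $\cR$ is enclosed, together with one puncture of
$C$ and no others, by a curve whose twist lies in $\Ga$. This is not true of
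the puncture $0$. Indeed, such a twist would be trivial on $\Si_\cR$ and
non-trivial on $\Si_C$, contrary to (\ref{graph}) and (F4). Finally, since
$p\ge3$, the puncture $D$ is the only one whose filling makes the image of
$\Push$ trivial.

As in the proof of Proposition \ref{recover}, $g$ therefore induces a
homeomorphism $f$ between the bases, and
$g_C\,\mu_C(b)\,g_C^{-1}=\mu_{C'}(f_*b)$. This time the equality holds for all
$b$. So for a geometric basis, the braids $g_C\,\rho_C(\ga_j)\,g_C^{-1}$ and
$\rho_{C'}(f_*\ga_j)$ differ by a power of $\Delta^2$. In each of the two
factorizations the exponent sums are positive and add up to $n(n-1)$, which
is the exponent sum of $\Delta^2$. Hence the braids are equal.
\end{proof}

The braid monodromy type of a curve determines its topological type
(\cite{KT} for cuspidal curves, \cite{Ca} in general). So both are determined
by the abstract group $\pi_1(\CP^2-C^\#)$.

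\begin{thebibliography}{ACCM}

\bibitem[ACC]{ACC} Artal Bartolo,~E., Carmona Ruber,~J. and Cogolludo
Agust\'{\i}n,~J.~I., {\it Braid monodromy and topology of plane curves},
Duke Math. J. {\bf 118}, 261--278 (2003).

\bibitem[ACCM]{ACCM} Artal Bartolo,~E., Carmona Ruber,~J., Cogolludo
Agust\'{\i}n,~J.~I. and Marco Buzun\'ariz,~M., {\it Topology and
combinatorics of real line arrangements}, Compos. Math. {\bf 141},
1578--1588 (2005).

\bibitem[ACGM]{ACGM} Artal Bartolo,~E., Cogolludo Agust\'{\i}n,~J.~I.,
Guerville-Ball\'e,~B. and Marco Buzun\'ariz,~M., {\it An arithmetic Zariski
pair of line arrangements with non-isomorphic fundamental group}, RACSAM
{\bf 111}, 377--402 (2017).

\bibitem[AGV]{AGV} Artal Bartolo,~E., Guerville-Ball\'e,~B. and Viu-Sos,~J.,
{\it Fundamental groups of real arrangements and torsion in the lower central
series quotients}, Exp. Math. {\bf 29}, 28--35 (2020).

\bibitem[Ca]{Ca} Carmona Ruber,~J., {\it Monodrom\'{\i}a de trenzas de curvas
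algebraicas planas}, Ph.D. thesis, Universidad de Zaragoza (2003).

\bibitem[CS]{CS} Cohen,~D.~C. and Suciu,~A.~I., {\it The braid monodromy of
plane algebraic curves and hyperplane arrangements}, Comment. Math. Helv.
{\bf 72}, 285--315 (1997).

\bibitem[Fk]{Fk} Falk,~M., {\it Homotopy types of line arrangements},
Invent. Math. {\bf 111}, 139--150 (1993).

\bibitem[FR]{FR} Falk,~M. and Randell,~R., {\it The lower central series of a
fiber-type arrangement}, Invent. Math. {\bf 82}, 77--88 (1985).

\bibitem[FY]{FY} Falk,~M. and Yuzvinsky,~S., {\it Multinets, resonance
varieties, and pencils of plane curves}, Compos. Math. {\bf 143},
1069--1088 (2007).

\bibitem[Fa]{Fa} Fan,~K.~M., {\it Direct product of free groups as the
fundamental group of the complement of a union of lines}, Michigan Math. J.
{\bf 44}, 283--291 (1997).

\bibitem[FM]{FM} Farb,~B. and Margalit,~D., {\it A Primer on Mapping Class
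Groups}, Princeton University Press (2012).

\bibitem[FMo]{FMo} Farb,~B. and Mosher,~L., {\it The geometry of
surface-by-free groups}, Geom. Funct. Anal. {\bf 12}, 915--963 (2002).

\bibitem[GTV]{GTV} Garber,~D., Teicher,~M. and Vishne,~U.,
{\it $\pi_1$-classification of real arrangements with up to eight lines},
Topology {\bf 42}, 265--289 (2003).

\bibitem[Gu]{Gu} Guerville-Ball\'e,~B., {\it Topology and homotopy of lattice
isomorphic arrangements}, Proc. Amer. Math. Soc. {\bf 148}, 2193--2200
(2020).

\bibitem[GV]{GV} Guerville-Ball\'e,~B. and Viu-Sos,~J., {\it Configurations of
points and topology of real line arrangements}, Math. Ann. {\bf 374}, 1--35
(2019).

\bibitem[KT]{KT} Kulikov,~Vik.~S. and Teicher,~M., {\it Braid monodromy
factorizations and diffeomorphism types}, Izv. Math. {\bf 64}, 311--341
(2000).

\bibitem[LY]{LY} Libgober,~A. and Yuzvinsky,~S., {\it Cohomology of the
Orlik--Solomon algebras and local systems}, Compositio Math. {\bf 121},
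337--361 (2000).

\bibitem[MoTe]{MoTe} Moishezon,~B. and Teicher,~M., {\it Braid group technique
in complex geometry I: Line arrangements in $\CP^2$}, Contemp. Math.
{\bf 78}, 425--555 (1988).

\bibitem[PY]{PY} Pereira,~J.~V. and Yuzvinsky,~S., {\it Completely reducible
hypersurfaces in a pencil}, Adv. Math. {\bf 219}, 672--688 (2008).

\bibitem[Ra]{Ra} Randell,~R., {\it Lattice-isotopic arrangements are
topologically isomorphic}, Proc. Amer. Math. Soc. {\bf 107}, 555--559 (1989).

\bibitem[Ry]{Ry} Rybnikov,~G., {\it On the fundamental group of the complement
of a complex hyperplane arrangement}, Funct. Anal. Appl. {\bf 45}, 137--148
(2011).

\bibitem[Su]{Su} Suciu,~A.~I., {\it Profinite completions and cohomology jump
loci}, preprint (2026) [arXiv:2609.38675].

\end{thebibliography}

\end{document}
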